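# Accelerating the Gibbs sampler with rebalanced coordinate jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a strongly log-concave target in dimension $d$ with coordinate-wise condition number $\kappa$, the Gibbs sampler can need order $d\kappa$ updates, whereas accelerated coordinate descent minimizes the potential in order $d\sqrt\kappa$ updates. We construct a non-reversible sampler that matches the second figure up to logarithms. The position jumps one coordinate at a time, and the jump rates are chosen so that skew-detailed balance requires no momentum flips. The process is exactly invariant and contracts relative entropy at the accelerated rate from a cold start. For generalized linear models and Markov random fields, a lazy implementation has the cost per update of the Gibbs sampler, again up to logarithms. For dense regression posteriors and fields of bounded degree, a high-accuracy sample then costs as much as $\sqrt\kappa$ gradient evaluations times a polylogarithmic factor.

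## 1. Introduction

Coordinate-wise Monte Carlo methods draw from a density $\pi\propto e^{-U}$ on $\mathbb R^d$ by changing one variable at a time. They suit regression posteriors and Markov random fields, where $d$ such changes cost about as much as one gradient. Suppose that $U$ is $m$-strongly convex with curvature at most $L_i$ along the $i$th axis, and put $\kappa_i=L_i/m$ and $\kappa=\max_i\kappa_i$. The random scan Gibbs sampler then halves relative entropy in $O(d\kappa)$ updates, and this order is attained on Gaussian targets (Ascolani et al., 2024). In optimization, momentum lowers the corresponding count to $O(d\sqrt\kappa)$ (Nesterov, 2012; Lee and Sidford, 2013), and further to $O(\sum_i\sqrt{\kappa_i})$ (Allen-Zhu et al., 2016; Nesterov and Stich, 2017). Attempts to speed up Gibbs sampling in this way go back to the overrelaxation of Adler (1981). To our knowledge, it has remained open whether the square root is attainable for general strongly log-concave targets.

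The main contribution of this paper is a sampler that attains it. In an expected time $2/\sqrt m$, our process multiplies relative entropy by at most $6/7$, and near equilibrium it makes $O(\sum_i\sqrt{\kappa_i})$ coordinate jumps in that time. From a Gaussian cold start it reaches relative entropy $\varepsilon$ after $O\{d\sqrt\kappa\log(2d\kappa/\varepsilon)\}$ jumps. When $U$ is a sum of functions of a few linear forms each, we turn this into a running time. That is also the setting in which accelerated coordinate descent is usually implemented. We make no such claim for a potential known only through black-box partial derivatives.

The construction rests on the rebalancing device of Jansson et al. (2025), which builds on Zanella (2020). The device reweights a skew-reversible reference kernel and repairs the remaining imbalance by momentum flips. When kernels are superposed, their imbalances add before the flip rate is computed, so they can cancel. We make the cancellation exact. Other related work is discussed once the sampler has been defined.

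## 2. Rebalancing along a flow

### 2.1. Flows and jumps

Write $r^+=\max\{r,0\}$, and let $\mathrm{KL}(\cdot\mid\cdot)$ denote relative entropy. We consider processes on a Euclidean space that follow a deterministic flow $\phi_t$ between jumps. Jumps are governed by a rate kernel $\mu$. At the state $z$ they occur at rate $\lambda(z)=\int\mu(z,\mathrm dz')$, and the destination has law $\mu(z,\cdot)/\lambda(z)$.

### 2.2. Skew-detailed balance and the flip rate

**Definition 1.** A rate kernel $\mu$ is in *skew-detailed balance* for a measure $\nu$ and an involution $\mathfrak s$ if $\nu(\mathrm dz)\mu(z,\mathrm dz')$ is invariant under $(z,z')\mapsto(\mathfrak sz',\mathfrak sz)$.

The construction has three inputs.

**Component 1.** A probability density $\Pi\propto e^{-E}$ with $E\in C^1$, and a linear involution $\mathfrak s$ with $E\circ\mathfrak s=E$.

**Component 2.** A volume-preserving flow $\phi_t$ of a Lipschitz vector field, with $\phi_{-t}=\mathfrak s\circ\phi_t\circ\mathfrak s$. We write $\dot E(z)$ for the derivative of $E(\phi_tz)$ at $t=0$.

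**Component 3.** A reference kernel $\tilde\mu$ in skew-detailed balance for Lebesgue measure and $\mathfrak s$.

The next statement adapts Theorems 1 and 2 of Jansson et al. (2025) to the presence of a flow. Invariance conditions of this kind are also given by Vanetti et al. (2018) and Andrieu and Livingstone (2021). A short proof is in the supplement.

**Theorem 1.** *Let $g\ge0$ satisfy $g(t)=tg(1/t)$, and define*
$$\mu(z,\mathrm dz')=g\big(e^{E(z)-E(z')}\big)\,\tilde\mu(z,\mathrm dz').$$
*Suppose that its total rate $\lambda$ is locally bounded and that $\int(\lambda+|\dot E|)\,\mathrm d\Pi<\infty$. Consider the process that follows $\phi_t$, jumps according to $\mu$, and flips from $z$ to $\mathfrak sz$ at rate*
$$\lambda_{\mathfrak s}(z)=\big\{\dot E(z)+\lambda(\mathfrak sz)-\lambda(z)\big\}^+.\tag{1}$$
*It is non-explosive from $\Pi$-almost every state, and $\Pi$ is stationary for it.*

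**Remark 1.** Flips erase the momentum on which acceleration depends. Jansson et al. (2025, Proposition 4) superpose reflections on steps of length $\epsilon$ to lower the flip rate to $O(\epsilon^3)$. We follow the same strategy, with one kernel for each coordinate.

## 3. Creating a coordinate sampler without flips

**Assumption 1.** The potential $U\in C^1(\mathbb R^d)$ is convex, and $\partial_iU$ is $L_i$-Lipschitz as a function of $x_i$. For some $0<m\le\min_iL_i$, the target satisfies the logarithmic Sobolev inequality
$$\mathrm{KL}(\nu\mid\pi)\le\frac1{2m}\int\Big|\nabla\log\frac{\mathrm d\nu}{\mathrm d\pi}\Big|^2\mathrm d\nu .$$

The inequality holds when $U$ is $m$-strongly convex. Throughout, $\omega_i=\sqrt{L_i}$, $\kappa_i=L_i/m$ and $\Sigma=\sum_i\sqrt{\kappa_i}$.

### 3.1. Tethered dynamics

We attach a second position $y$ to $x$ by a Gaussian tether, and give $y$ a momentum $v$. For $z=(x,y,v)\in\mathbb R^{3d}$, let
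$$W(x,y)=U(x)+\sum_i\frac{L_i}2(x_i-y_i)^2,\qquad E(z)=W(x,y)+\frac{|v|^2}2,\qquad \mathfrak sz=(x,y,-v).$$
The $x$-marginal of $\Pi\propto e^{-E}$ is $\pi$. The flow is
$$\dot x=0,\qquad\dot y=v,\qquad\dot v=-\nabla U(x).\tag{2}$$
It satisfies Component 2, and it can be solved exactly because the force is constant along it. It does not conserve energy:
$$\dot E=-\sum_i\omega_iv_iw_i,\qquad w_i=\omega_i^{-1}\,\partial_{x_i}W(x,y).\tag{3}$$

We cancel the $i$th term with a kernel that moves $x_i$ in the direction $\sigma=\operatorname{sign}v_i$. For $s>0$, let $z^s$ be the state $z$ with $x_i$ replaced by $x_i+\sigma s/\omega_i$. Define
$$\tilde\mu_i(z,\cdot)=\omega_i|v_i|\int_0^\infty\big\{1+(-\sigma w_i(z))^+\big\}\big\{1+(\sigma w_i(z^s))^+\big\}\,e^{-s-\frac12\int_0^s|w_i(z^r)|\mathrm dr}\,\delta_{z^s}\,\mathrm ds .$$

**Proposition 1.** *The kernel $\tilde\mu=\sum_i\tilde\mu_i$ satisfies Component 3. After rebalancing with $g(t)=\sqrt t$, coordinate $i$ jumps at rate*
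$$\lambda_i(z)=\omega_i\big\{|v_i|+(-v_iw_i)^+\big\}\tag{4}$$
*to the state $z^s$, where the random length $s$ has hazard function $b_i(s)=1+(\sigma w_i(z^s))^+$. The flip rate (1) vanishes identically.*

*Proof.* For fixed $s$, the map $z\mapsto\mathfrak sz^s$ is a volume-preserving involution. It exchanges the two braces and fixes the other factors, which gives skew-detailed balance.

Since $E(z^s)-E(z)=\int_0^s\sigma w_i(z^r)\,\mathrm dr$, rebalancing changes the exponential factor into $\exp(-\int_0^sb_i)$. As $b_i\ge1$, the function $b_i(s)\exp(-\int_0^sb_i)$ integrates to one, and (4) follows. Finally, $\lambda_i(\mathfrak sz)-\lambda_i(z)=\omega_iv_iw_i$, and the sum of these terms cancels (3). ∎

We call these moves *transport jumps*. Let $G_i$ be the Gibbs update that redraws $x_i$ from its conditional law under $\Pi$. One *round* of the *Tethered Jump sampler* (TJS) is as follows.

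1. Draw $v\sim\mathsf N(0,I)$ and an independent exponential time $\tau$ of rate $\lambda_0=\sqrt m/2$.
2. Until time $\tau$, follow (2) and make the transport jumps of Proposition 1. In addition, apply each $G_i$ at the points of an independent Poisson process of rate $17\omega_i$.

Given a starting point $X_0$, we initialize $y$ from $\mathsf N\{X_0,\operatorname{diag}(1/L_i)\}$. We write $X_n$ for the value of $x$ after $n$ rounds. The constants have not been optimized.

Several ingredients have precedents. The tether is the auxiliary variable of Titsias and Papaspiliopoulos (2018) and of the proximal sampler (Lee et al., 2021). Barboni et al. (2026) combine a jumping position with a drifting momentum on discrete spaces. They derive ballistic scaling limits, and a convergence rate that they do not expect to be sharp.

Among coordinate methods, accelerated rates are known for Gaussian targets (Fox and Parker, 2017). Ordered overrelaxation (Neal, 1998) applies more widely, without a general guarantee. The estimates of Lu and Wang (2022) for the Zig-Zag process (Bierkens et al., 2019) give an event count linear in the condition number. The coordinate kinetic scheme of Ding et al. (2021) is biased, with a cost polynomial in the inverse accuracy.

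Accelerated entropy decay is known for idealized kinetic dynamics (Lu, 2026; Mitra et al., 2026; Monmarché and Wang, 2026), which cannot in general be integrated exactly. Recent implementable samplers include those of Chen et al. (2026), Yuan et al. (2026), Bou-Rabee (2026) and Lu and Luo (2026). As far as we know, their gradient counts all contain a positive power of $d$. They also involve the global condition number, which can be of order $d\kappa$. The subpolynomial query bound of OpenAI (2026) concerns condition number two and leaves computation between queries unrestricted.

The following theorem is proven in the supplement.

**Theorem 2.** *Under Assumption 1, TJS leaves $\Pi$ invariant. If the law of $X_0$ has relative entropy at most $H_0<\infty$ with respect to $\pi$, then*
$$\mathrm{KL}(\operatorname{Law}X_n\mid\pi)\le(6/7)^nH_0 .$$
*For a universal constant $C$, the expected total number of transport jumps and Gibbs updates in $n$ rounds is at most $C(n\Sigma+\sqrt\kappa\,H_0)$.*

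The proof pairs the momentum with an optimal transport displacement, an idea due to Lu (2026). Doing this in the variable $y$, which never jumps, removes the jump kernels from the calculation. The price is that the force is evaluated at $x$. We control this with an inequality, Lemma S1, that extends the entropy factorization of Ascolani et al. (2024) and uses their triangular transport method.

### 3.2. Implementation

Between jumps the rates (4) are piecewise polynomial in time, so TJS can be simulated exactly if $\nabla U$ is updated after each jump. This is cheap for sparse models. To cover dense regression models too, we avoid maintaining the gradient.

**Assumption 2.** The potential has the form $U(x)=\sum_j\psi_j(M_jx)$, where each $\psi_j$ is $C^1$ and each nonzero matrix $M_j$ has $O(1)$ rows. Evaluating $\psi_j$ or $\nabla\psi_j$ has unit cost, as do real arithmetic, elementary functions and standard random variates.

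The individual terms need not be convex. Let $\mathsf e_i$ be the $i$th basis vector, and let $c_i$ be the number of $j$ with $M_j\mathsf e_i\ne0$. If the vectors $M_jx$ are stored, a partial derivative or a change of $x_i$ costs $O(c_i)$. Put $\bar c_i=c_i+\log(2d)$.

Measure time from the start of the round, and let $I_j(t)=\int_0^t\nabla\psi_j(M_jx_r)\,\mathrm dr$. Then
$$v_i(t)=v_i(0)-\sum_j\langle M_j\mathsf e_i,I_j(t)\rangle,\qquad y_i(t)=y_i(0)+tv_i(0)-\sum_j\Big\langle M_j\mathsf e_i,\int_0^tI_j\Big\rangle.\tag{5}$$
Both integrals are polynomial in $t$ while $M_jx$ is unchanged. We store their values at the last change of $M_jx$, together with its time. Then $v_i$, $y_i$ and $\lambda_i$ can be recovered on demand at cost $O(c_i)$. Implicit representations play the same role in accelerated coordinate descent (Lee and Sidford, 2013; Fercoq and Richtárik, 2015).

It remains to decide when to look at each coordinate. Fix $K\ge1$ and put
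$$u_i=\omega_i(x_i-y_i),\qquad\chi_i=(u_i^2+v_i^2)^{1/2}.$$
*Lazy TJS* records $\chi_i$ at times $0,1/\omega_i,2/\omega_i,\dots$ and just after every change of $x_i$. If $\bar\chi_i$ is the latest record, it proposes a transport jump of $x_i$ at rate
$$\Lambda_i=\omega_i(\bar\chi_i^2+3K)\tag{6}$$
and carries it out with probability $\min\{1,\lambda_i/\Lambda_i\}$. Everything else is as in TJS.

Some jumps are lost when $\lambda_i>\Lambda_i$, and this need not be rare far from equilibrium. We show in the supplement that the entropy removed by the Gibbs updates pays for the loss.

**Theorem 3.** *Let Assumptions 1 and 2 hold, let $0<\varepsilon<1$, and suppose that $\mathrm{KL}(\operatorname{Law}X_0\mid\pi)\le H_0$ with $1\le H_0<\infty$. Take*
$$N=\lceil7\log(2H_0/\varepsilon)\rceil,\qquad K=8\log(600\,\Sigma/\varepsilon).$$
*Then lazy TJS satisfies $\mathrm{KL}(\operatorname{Law}X_N\mid\pi)\le\varepsilon$, and its expected running time is*
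$$O\Big(NK\sum_i\bar c_i\sqrt{\kappa_i}+H_0\max_i\bar c_i\sqrt{\kappa_i}\Big).$$

**Corollary 1.** *Suppose in addition that $U$ is $m$-strongly convex and that $U(x^\circ)\le\min U+d$. Start from $X_0\sim\mathsf N\{x^\circ,\operatorname{diag}(1/L_i)\}$. Then one may take $H_0=d+\frac d2\log\kappa$, and lazy TJS reaches relative entropy $\varepsilon$ in expected time*
$$O\Big\{\big(\max_i\bar c_i\big)\,d\sqrt\kappa\,\log^2(2d\kappa/\varepsilon)\Big\}.$$

**Remark 2.** By convexity of relative entropy, $x^\circ$ may be random and satisfy its bound only in expectation. Accelerated coordinate descent supplies such a point in $O(d\sqrt\kappa)$ steps per halving of the initial optimality gap.

**Remark 3.** One may first rescale the axes so that every $L_i$ equals one. With the best strong convexity constant in these variables, $\kappa$ is the coordinate-wise condition number of Ascolani et al. (2024). The comparison between $d\kappa$ and $d\sqrt\kappa$ therefore concerns the same quantity.

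## 4. Examples

We spell out Corollary 1 for two model classes. The notation $\tilde O$ hides powers of $\log(2d\kappa/\varepsilon)$. These are comparisons of proven bounds, and we report no simulations.

### 4.1. Bayesian logistic regression

Take an $n\times d$ design matrix $\mathbf X$, responses $r_j\in\{0,1\}$ and independent $\mathsf N(0,\varsigma^2)$ priors, so that
$$U(x)=\sum_{j=1}^n\Big\{\log\big(1+e^{(\mathbf Xx)_j}\big)-r_j(\mathbf Xx)_j\Big\}+\frac{|x|^2}{2\varsigma^2}.$$
If every column has squared norm at most $n$, we can use $m=\varsigma^{-2}$ and $L_i=m+n/4$, and $c_i\le n+1$. A sample costs $\tilde O\{nd(1+\varsigma\sqrt n)\}$ operations, however strongly the columns are correlated. The corresponding bound for the Gibbs sampler is $\tilde O\{nd(1+\varsigma^2n)\}$.

### 4.2. Markov random fields

On a graph with $d$ vertices and bounded degree, let
$$U(x)=\sum_i\psi_i(x_i)+\sum_{i\sim j}\psi_{ij}(x_i,x_j)$$
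be strongly convex and coordinate-wise smooth. A sample costs $\tilde O(d\sqrt\kappa)$ operations and evaluations of single terms, against $\tilde O(d\kappa)$ for the Gibbs sampler. Liu et al. (2026) obtain quantum speed-ups for such locally structured potentials. The square-root gain over Gibbs sampling is thus available classically.

---

## S1. Rebalancing along a flow: Proof of Theorem 1

*Proof of Theorem 1.* The function $e^{-E(z)}g(e^{E(z)-E(z')})$ is symmetric in $(z,z')$ and invariant under $\mathfrak s$ in each argument. Hence $\mu$ is in skew-detailed balance for $\Pi$, and taking marginals gives $\Pi\mu=(\lambda\circ\mathfrak s)\Pi$.

Let $\bar\mu$ be $\mu$ with the flips added, let $\bar\lambda=\lambda+\lambda_{\mathfrak s}$, and put $\lambda^*=\bar\lambda\circ\mathfrak s$. Component 2 implies $\dot E\circ\mathfrak s=-\dot E$, so the expression in braces in (1) is odd under $\mathfrak s$. Therefore
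$$\Pi\bar\mu=\lambda^*\Pi,\qquad\bar\lambda-\lambda^*=\dot E.\tag{S1}$$

Let $Q_t(z,\cdot)=\exp\{-\int_0^t\bar\lambda(\phi_rz)\,\mathrm dr\}\,\delta_{\phi_tz}$ describe motion without jumps. By volume preservation and (S1), for $f\ge0$ the measure $(f\Pi)Q_t$ has $\Pi$-density $f(\phi_{-t}z)\,q_t(z)$, where
$$q_t(z)=\exp\Big\{-\int_0^t\lambda^*(\phi_{-r}z)\,\mathrm dr\Big\}.$$

Start the process from $\Pi$, and let $\nu_t^n$ be its law at time $t$ restricted to paths with at most $n$ jumps. Then $\nu_t^0=\Pi Q_t\le\Pi$. Decomposing at the last jump gives
$$\nu_t^{n+1}=\Pi Q_t+\int_0^t\nu^n_{t-s}\,\bar\mu\,Q_s\,\mathrm ds .$$
If $\nu_r^n\le\Pi$ for all $r$, the right side has $\Pi$-density at most
$$q_t(z)+\int_0^t\lambda^*(\phi_{-s}z)\,q_s(z)\,\mathrm ds=1.$$
By induction, the process killed at explosion has law at most $\Pi$ at every time. Its expected number of jumps by time $t$ is then at most $t\int\bar\lambda\,\mathrm d\Pi<\infty$, so it does not explode. Its law has mass one and must equal $\Pi$. ∎

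## S2. Entropy contraction of TJS: Proof of Theorem 2

The proof has two main parts. A coercivity estimate bounds the entropy of the positions at the end of a round by conditional entropies of $v$ and of the individual $x_i$. An entropy balance then shows that a round removes these conditional entropies.

We first collect some standard facts. Convexity and Assumption 1 give
$$U(x+a)\le\frac1d\sum_iU(x+d\,a_i\mathsf e_i)\le U(x)+\langle\nabla U(x),a\rangle+\frac d2\sum_iL_ia_i^2,$$
so $\nabla U$ is Lipschitz. The logarithmic Sobolev inequality gives $\Pi$ Gaussian tails. Thus Theorem 1 applies to Proposition 1, and every law of finite relative entropy has finite second moments. Gibbs updates and redraws of $v$ preserve $\Pi$ and occur at independent times, so TJS leaves $\Pi$ invariant.

We often use the variational inequality
$$\mathbb E_\nu f\le\mathrm{KL}(\nu\mid\nu')+\log\mathbb E_{\nu'}e^f.\tag{S2}$$
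For a law $\nu$ on $\mathbb R^{3d}$, write
$$H(\nu)=\mathrm{KL}(\nu\mid\Pi),\qquad D_i(\nu)=\mathrm{KL}(\nu\mid\nu G_i).$$
Thus $D_i$ is the mean conditional relative entropy of $x_i$ given all other variables. Both functionals are convex, and $H(\nu)=H(\nu G_i)+D_i(\nu)$. We also split $H=H_{xy}+H_v$, where $H_{xy}$ is the relative entropy of the $(x,y)$-marginal and $H_v$ is the mean conditional relative entropy of $v$ given $(x,y)$.

### S2.1. Force inequality

Let $\bar U(y)=-\log\int e^{-W(x,y)}\,\mathrm dx$. The $y$-marginal of $\Pi$ is proportional to $e^{-\bar U}$, and $x$ has conditional density $\Pi_y(x)=e^{\bar U(y)-W(x,y)}$. The function $\bar U$ is bounded below and, by Jensen's inequality, grows at most quadratically.

**Lemma S1.** *Fix $y,a\in\mathbb R^d$ and a density $\varrho$ with $\mathrm{KL}(\varrho\mid\Pi_y)<\infty$. Put*
$$\delta_i=\mathbb E_\varrho\log\frac{\varrho(x_i\mid x_{-i})}{\Pi_y(x_i\mid x_{-i})}.$$
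*Then*
$$\langle\mathbb E_\varrho\nabla U,a\rangle\le\bar U(y+a)-\bar U(y)-\mathrm{KL}(\varrho\mid\Pi_y)+2\sum_i\delta_i .$$

*Proof.* All expectations are under $\varrho$. Let $S$ be the Knothe–Rosenblatt map from $\varrho$ to $\Pi_{y+a}$. That is, $S_i(x_{<i},\cdot)$ is the nondecreasing map from $\varrho(\cdot\mid x_{<i})$ to $\Pi_{y+a}(\cdot\mid S_{<i})$. The latter density is positive and continuous. Hence $S_i$ is locally absolutely continuous in $x_i$ on an interval carrying the former, and almost surely
$$\partial_iS_i=\frac{\varrho(x_i\mid x_{<i})}{\Pi_{y+a}(S_i\mid S_{<i})},\qquad\sum_i\log\partial_iS_i=\log\varrho(x)+W(S,y+a)-\bar U(y+a).\tag{S3}$$
Both laws have finite second moments and finite differential entropy, and so do their marginals. Each $\log\partial_iS_i$ is therefore integrable.

Put $\zeta=S(x)-x-a$. For fixed $x_{-i}$, the map $x_i\mapsto x_i+\zeta_i/2$ is increasing, with derivative $(1+\partial_iS_i)/2\ge(\partial_iS_i)^{1/2}$. Jensen's inequality and a one-dimensional change of variables give
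$$\mathbb E\log\frac{\Pi_y(x_i+\zeta_i/2\mid x_{-i})\,(\partial_iS_i)^{1/2}}{\varrho(x_i\mid x_{-i})}\le0,$$
or equivalently
$$\mathbb E\Big\{W(x,y)-W(x+\tfrac12\zeta_i\mathsf e_i,y)+\tfrac12\log\partial_iS_i\Big\}\le\delta_i.\tag{S4}$$

Let $\Delta_i=\frac{L_i}2\{(x_i-y_i+\zeta_i)^2-(x_i-y_i)^2\}$. Under the half step, $U$ increases by at most $\frac12\zeta_i\partial_iU+\frac18L_i\zeta_i^2$. The tether energy increases by exactly $\frac12\Delta_i-\frac18L_i\zeta_i^2$. The quadratic terms cancel, so (S4) yields
$$-\mathbb E(\zeta_i\,\partial_iU)\le2\delta_i+\mathbb E(\Delta_i-\log\partial_iS_i).\tag{S5}$$

By convexity,
$$\langle\nabla U(x),a\rangle\le U(S)-U(x)-\langle\nabla U(x),\zeta\rangle .$$
Also $x-y+\zeta=S-(y+a)$, so that
$$U(S)-U(x)+\sum_i\Delta_i=W(S,y+a)-W(x,y).$$
Summing (S5) and inserting (S3), we obtain
$$\langle\mathbb E\nabla U,a\rangle\le2\sum_i\delta_i+\bar U(y+a)-\mathbb E\{W(x,y)+\log\varrho(x)\}.$$
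The last expectation equals $\bar U(y)+\mathrm{KL}(\varrho\mid\Pi_y)$. ∎

### S2.2. Coercivity

The next estimate does not depend on how $x$ moves.

**Proposition S1.** *Let $z_t=(x_t,y_t,v_t)$ be a process in which $(y_t,v_t)$ is absolutely continuous, with $\dot y=v$ and $\dot v=-\nabla U(x)$. Suppose that $y_0$ is square integrable and that $v_0\sim\mathsf N(0,I)$ is independent of $y_0$. Let $\nu$ be the law of $z_\tau$ at an independent exponential time of rate $\lambda_0$. If $H(\nu)<\infty$, then*
$$H_{xy}(\nu)\le6H_v(\nu)+4\sum_iD_i(\nu).$$

*Proof.* For a process $f_t$ independent of $\tau$, Fubini's theorem gives
$$\mathbb E\int_0^\tau f_t\,\mathrm dt=\lambda_0^{-1}\,\mathbb Ef_\tau\tag{S6}$$
whenever $f\ge0$ or $f_\tau$ is integrable. Let $\xi$ be a smooth Lipschitz vector field. The quantity $\langle v_t,\xi(y_t)\rangle$ has mean zero at $t=0$. Applying (S6) to its derivative gives
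$$\mathbb E_\nu\langle v,\nabla\xi(y)\,v\rangle=\mathbb E_\nu\langle\lambda_0v+\nabla U(x),\xi(y)\rangle.\tag{S7}$$
From now on, expectations are under $\nu$.

Let $p$ and $p_*$ be the densities of $y$ under $\nu$ and $\Pi$, and put $H_y=\mathrm{KL}(p\mid p_*)$. The optimal quadratic transport from $p$ to $p_*$ is the gradient $T=\nabla\varphi$ of a convex function. By McCann (1997, Theorem 4.4), its Alexandrov Hessian $A$ is positive definite and satisfies $p=p_*(T)\det A$ at $p$-almost every point. Hence
$$\mathbb E\log\det A=H_y+\mathbb E\{\bar U(T)-\bar U(y)\}.\tag{S8}$$

With $a=T(y)-y$, we claim that
$$\mathbb E\langle v,(A-I)v\rangle\le\lambda_0\,\mathbb E\langle v,a\rangle+\mathbb E\langle\nabla U(x),a\rangle.\tag{S9}$$
For large $R$, the function $\varphi_R(y)=\inf_{y'}\{\varphi(y')+R|y-y'|\}$ is finite, convex and $R$-Lipschitz. It agrees with $\varphi$ near $p$-almost every point where $|T|<R$. In particular $|\nabla\varphi_R|\le|T|$ almost surely.

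In (S7), take $\xi(y)$ to be the gradient of a mollification of $\varphi_R$, minus $y$. The mollified Hessians are positive semidefinite and converge almost everywhere to the Alexandrov Hessian of $\varphi_R$. Fatou's lemma and dominated convergence give
$$\mathbb E\big\{\mathbf 1_{|T|<R}\langle v,Av\rangle\big\}-\mathbb E|v|^2\le\mathbb E\langle\lambda_0v+\nabla U(x),\nabla\varphi_R(y)-y\rangle .$$
Letting $R\to\infty$ proves (S9), because $v$, $\nabla U(x)$, $y$ and $T$ are square integrable.

We bound the three terms of (S9) in turn. By convexity, the conditional relative entropy of $v$ given $y$ alone is at most $H_v$. Conditionally on $y$, apply (S2) with $f=\frac12\langle v,(I-A)v\rangle$. Its exponential has Gaussian mean $(\det A)^{-1/2}$, so
$$\mathbb E\langle v,(A-I)v\rangle\ge\mathbb E\log\det A-2H_v.\tag{S10}$$

The density $p_*$ is the convolution of $\pi$ with $\mathsf N\{0,\operatorname{diag}(1/L_i)\}$. Both factors satisfy the logarithmic Sobolev inequality with constant $m$, so $p_*$ satisfies it with constant $m/2$ (Chafaï, 2004). The theorem of Otto and Villani (2000) then gives the transport inequality $\mathbb E|a|^2\le4H_y/m$. Applying (S2) conditionally with $f=\lambda_0\langle v,a\rangle$, we get
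$$\lambda_0\,\mathbb E\langle v,a\rangle\le H_v+\tfrac12\lambda_0^2\,\mathbb E|a|^2\le H_v+\tfrac12H_y.\tag{S11}$$

Finally, apply Lemma S1 for each $y$, with $\varrho$ the conditional law of $x$ given $y$. The average of $\delta_i$ is at most $D_i$, again by convexity. Thus
$$\mathbb E\langle\nabla U(x),a\rangle\le\mathbb E\{\bar U(T)-\bar U(y)\}-(H_{xy}-H_y)+2\sum_iD_i.\tag{S12}$$

Substitute (S8) and (S10)–(S12) into (S9). The terms in $\bar U$ cancel, leaving
$$H_{xy}-\tfrac12H_y\le3H_v+2\sum_iD_i .$$
Since $H_y\le H_{xy}$, the proposition follows. ∎

### S2.3. Entropy balance

We treat TJS and its lazy version together. A *thinned round* is a round in which transport jumps of coordinate $i$ occur at an intensity $\hat\lambda_i(t)\le\lambda_i(z_{t-})$ determined by the past of the path. Their destinations have the same law as before. Its *loss* is
$$\ell=\mathbb E\int_0^\tau\sum_i\{\lambda_i(z_t)-\hat\lambda_i(t)\}\,\mathrm dt,$$
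where the integral is stopped at explosion, should that occur. Define
$$\mathcal D(\nu)=\sum_i\frac{\omega_i}{\lambda_0}D_i(\nu)=2\sum_i\sqrt{\kappa_i}\,D_i(\nu).$$

**Proposition S2.** *Suppose that a thinned round starts from a law with relative entropy $h<\infty$ and has loss $\ell<\infty$. Then it does not explode, and the law $\nu$ of $z_\tau$ satisfies*
$$H(\nu)+17\,\mathcal D(\nu)\le h+\ell .$$

*Proof.* Put $r_i=17\omega_i$, $r=\lambda_0+\sum_ir_i$ and $\beta=1-\lambda_0/r$. Merge the Gibbs clocks and the terminal clock into one Poisson process $0=t_0<t_1<\cdots$ of rate $r$ with independent marks.

Condition on the round continuing past $t_{k-1}$. Let $\nu_{k-1}^+$ be the law just after $t_{k-1}$, let $\nu_k$ be the law just before $t_k$, and let $\ell_k$ be the expected loss between these times. Then $\ell=\sum_{k\ge1}\beta^{k-1}\ell_k$ and $H(\nu_0^+)=h$.

Given the past and the length of this interval, compare the thinned path with the process of Proposition 1 started at the same state. Up to any fixed number of jumps, the likelihood ratio is
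$$\prod_{\text{jumps}}\frac{\hat\lambda_i}{\lambda_i}\ \exp\int\sum_i(\lambda_i-\hat\lambda_i)\,\mathrm dt\ \le\ \exp\int\sum_i(\lambda_i-\hat\lambda_i)\,\mathrm dt .$$
Letting the number of jumps tend to infinity shows that the mean relative entropy between the two path laws is at most $\ell_k$. In particular, the thinned law is absolutely continuous with respect to the unthinned one. If $H(\nu_{k-1}^+)<\infty$, it is therefore non-explosive by Theorem 1.

By convexity, the same entropy bound holds when we condition only on the starting state and the interval length. These two are independent, and the unthinned process preserves $\Pi$. The chain rule and data processing now give
$$H(\nu_k)\le H(\nu_{k-1}^+)+\ell_k.\tag{S13}$$
At a Gibbs update, $\nu_k^+=\sum_i\frac{r_i}{\beta r}\,\nu_kG_i$, so
$$H(\nu_k^+)\le H(\nu_k)-\sum_i\frac{r_i}{\beta r}D_i(\nu_k).\tag{S14}$$

By induction, $H(\nu_k)\le h+\sum_{j\le k}\ell_j$, and no interval contains an explosion. The sum $Z=\sum_{k\ge1}\beta^{k-1}H(\nu_k)$ is at most $(h+\ell)/(1-\beta)$, hence finite. Summing (S13) with weights $\beta^{k-1}$ and using (S14) gives
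$$(1-\beta)Z+\sum_i\frac{r_i}{\lambda_0}\sum_{k\ge1}(1-\beta)\beta^{k-1}D_i(\nu_k)\le h+\ell .$$
Since $\nu=\sum_{k\ge1}(1-\beta)\beta^{k-1}\nu_k$, convexity of $H$ and $D_i$ completes the proof. ∎

### S2.4. Theorem 2

To count jumps away from equilibrium, we need two moment bounds.

**Lemma S2.** *Let $H(\nu)<\infty$, and let $B_i(\nu)$ be the relative entropy of the law of $(u_i,v_i)$ with respect to $\mathsf N(0,I_2)$. Then $\sum_iB_i\le H$, and for every $K\ge0$,*
$$\mathbb E_\nu\chi_i^2\le4B_i+3,\qquad\mathbb E_\nu(w_i^2-K)^+\le8D_i+12e^{-K/8}.$$

*Proof.* Under $\Pi$, the vector $(u,v)$ is standard Gaussian. Relative entropy with respect to a product law is superadditive, so $\sum_iB_i\le H$. The first bound is (S2) with $f=\chi_i^2/4$, whose exponential has mean $2$ under $\Pi$.

For the second bound, fix all variables except $x_i$ and write $W=F(\omega_ix_i)$. Then $w_i=F'$, and the difference quotients of $F'$ lie in $[1,2]$. Integrating
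$$e^{-F(r-s)}\ge e^{-F(r)+sF'(r)-s^2}$$
over $r$ shows that $e^{sw_i}$ has conditional $\Pi$-mean at most $e^{s^2}$. Averaging over $s\sim\mathsf N(0,1/4)$ bounds the conditional mean of $e^{w_i^2/8}$ by $\sqrt2$. Hence that of $\exp\{(w_i^2-K)^+/8\}$ is at most $1+\sqrt2\,e^{-K/8}$. Apply (S2) conditionally and average. ∎

*Proof of Theorem 2.* Let $h_n$ be the relative entropy of $(x,y)$ after $n$ rounds. The initialization gives $h_0\le H_0$. Once $v$ has been drawn, round $n$ starts with relative entropy $h_{n-1}$. Its terminal law satisfies
$$h_n+H_v+\mathcal D\le h_{n-1}\tag{S15}$$
by Proposition S2 with $\ell=0$. Since $\mathcal D\ge2\sum_iD_i$, Proposition S1 gives
$$h_n\le6(H_v+\mathcal D)\le6(h_{n-1}-h_n).$$
Thus $h_n\le(6/7)h_{n-1}$, and passing to the $x$-marginal proves the entropy bound.

From (4),
$$\lambda_i\le\omega_i|v_i|(1+|w_i|)\le\omega_i\big(\tfrac12\chi_i^2+1+w_i^2\big).\tag{S16}$$
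By (S6), Lemma S2 with $K=0$, and (S15), the expected number of jumps and updates in round $n$ is at most
$$C\sum_i\sqrt{\kappa_i}\,(1+B_i+D_i)\le C\big(\Sigma+\sqrt\kappa\,h_{n-1}\big).$$
Summing over rounds and using $\sum_{n\ge0}h_n\le7H_0$ finishes the proof. ∎

## S3. Lazy simulation: Proofs of Theorem 3 and Corollary 1

A round of lazy TJS is a thinned round with $\hat\lambda_i=\min\{\lambda_i,\Lambda_i\}$. We first bound its loss, and then the cost of single moves.

**Lemma S3.** *Suppose that a lazy round starts with relative entropy $h<\infty$, and put $\eta=48\,\Sigma\,e^{-K/8}$. The round does not explode, and its terminal law satisfies $H(\nu)+\mathcal D(\nu)\le h+\eta$.*

*Proof.* Define
$$\theta_i=(w_i^2-K)^+,\qquad J_i(t)=\omega_i\int_{(t-1/\omega_i)^+}^t\theta_i(z_r)\,\mathrm dr .$$
The exponential density is decreasing, so Fubini's theorem gives
$$\mathbb EJ_i(\tau)\le\mathbb E\,\theta_i(z_\tau)\tag{S17}$$
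for any non-explosive thinned round.

Between changes of $x_i$, we have $\dot u_i=-\omega_iv_i$ and $\dot v_i=\omega_i(u_i-w_i)$. Therefore $|\dot\chi_i|\le\omega_i|w_i|$. If $s$ is the time of the latest record, then $t-s\le1/\omega_i$, and the Cauchy–Schwarz inequality gives
$$(\chi_i-\bar\chi_i)^2\le\omega_i\int_s^tw_i^2\,\mathrm dr\le K+J_i(t).\tag{S18}$$
Combining this with (S16) and $K\ge1$, we obtain
$$\lambda_i\le\omega_i\big(\bar\chi_i^2+3K+J_i+\theta_i\big)=\Lambda_i+\omega_i(J_i+\theta_i).\tag{S19}$$

Suppose for the moment that $\ell<\infty$, so that Proposition S2 applies. By (S6), (S17), (S19) and Lemma S2,
$$\ell\le2\sum_i\frac{\omega_i}{\lambda_0}\,\mathbb E_\nu\theta_i\le16\,\mathcal D(\nu)+\eta .$$
Substituting in Proposition S2 gives the claimed inequality. It also gives $\ell\le16h+17\eta$.

To see that $\ell$ is finite, modify the round by restoring the full rates $\lambda_i$ once the integrated lost intensity reaches a level $R$. This is a thinned round with loss $\ell^{(R)}\le R$. Its lost intensity is still at most $\sum_i\omega_i(J_i+\theta_i)$, so the preceding argument gives $\ell^{(R)}\le16h+17\eta$. The two rounds agree until the level is reached, and therefore $\ell^{(R)}\uparrow\ell$ as $R\to\infty$. Hence $\ell<\infty$. ∎

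**Lemma S4.** *A transport jump can be drawn exactly with $O(1)$ expected evaluations of $w_i$. A Gibbs update from the state $z$ can be drawn exactly with $O\{1+w_i(z)^2\}$ expected evaluations of $w_i$ and of differences of $W$ along the $i$th axis.*

*Proof.* The hazard in Proposition 1 satisfies $1\le b_i(0)\le b_i(s)\le b_i(0)+2s$. Simulate the length by Poisson thinning against the upper bound. Rejections have intensity at most $2s$, and the length exceeds $s$ with probability at most $e^{-s}$. The expected number of rejections is at most $\int_0^\infty2se^{-s}\,\mathrm ds=2$.

For the Gibbs update, let $F$ be as in the proof of Lemma S2. Each step $r\leftarrow r-F'(r)/2$ at least halves $|F'(r)|$. After $O\{\log(2+|w_i|)\}$ steps we have $|F'(r)|\le1$. Now propose $s\sim\mathsf N\{r-F'(r),1\}$ and accept it with probability
$$\exp\big[-\{F(s)-F(r)-F'(r)(s-r)-\tfrac12(s-r)^2\}\big]\in\big[e^{-(s-r)^2/2},\,1\big].$$
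An accepted point has density proportional to $e^{-F}$. Since $\mathbb E(s-r)^2\le2$, Jensen's inequality shows that the acceptance probability is at least $e^{-1}$. ∎

*Proof of Theorem 3.* Define $h_n$ as in the proof of Theorem 2. Lemma S3 and Proposition S1 give $h_n\le6(h_{n-1}+\eta-h_n)$, and hence
$$h_n\le(6/7)^nH_0+6\eta.\tag{S20}$$
The choices of $N$ and $K$ make each term at most $\varepsilon/2$ when $n=N$.

For the running time, keep the next event time of each coordinate in a priority queue. The rate $\Lambda_i$ changes only at events of coordinate $i$. By (5), a record or a proposal for that coordinate costs $O(\bar c_i)$. Each evaluation in Lemma S4 costs $O(\bar c_i)$, as does updating the stored data after a change of $x_i$. Starting and finishing a round costs $O(\sum_i\bar c_i)$.

In one round, coordinate $i$ has $O(\sqrt{\kappa_i})$ scheduled records in expectation. By (S18),
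$$\Lambda_i\le\omega_i(2\chi_i^2+5K+2J_i).$$
Thus (S6), (S17) and Lemma S2 bound its expected number of proposals by $C\sqrt{\kappa_i}\,(K+B_i+D_i)$. Likewise, its Gibbs updates use at most $C\sqrt{\kappa_i}\,(1+D_i)$ evaluations in expectation.

Lemmas S2 and S3 give $\sum_i(B_i+D_i)\le h_{n-1}+\eta$ in round $n$. Its expected cost is therefore at most
$$CK\sum_i\bar c_i\sqrt{\kappa_i}+C(h_{n-1}+\eta)\max_i\bar c_i\sqrt{\kappa_i}.$$
By (S20), $\sum_{n=1}^N(h_{n-1}+\eta)\le7H_0+7N\eta$. Since $\eta\le1$, summing over rounds proves the theorem. ∎

*Proof of Corollary 1.* Add the Gaussian perturbations to $x^\circ$ one coordinate at a time. By coordinate-wise smoothness, each raises the mean of $U$ by at most $1/2$. Hence $\mathbb EU(X_0)\le U(x^\circ)+d/2$.

The differential entropy of $X_0$ is $\frac12\sum_i\log(2\pi e/L_i)$. Strong convexity gives
$$\log\int e^{-U}\le-\min U+\frac d2\log(2\pi/m).$$
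Combining these three facts,
$$\mathrm{KL}(\operatorname{Law}X_0\mid\pi)\le U(x^\circ)-\min U+\frac12\sum_i\log\kappa_i\le d+\frac d2\log\kappa .$$
With this value of $H_0$, both $N$ and $K$ are $O\{\log(2d\kappa/\varepsilon)\}$, and Theorem 3 gives the stated running time. ∎
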